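\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\G}{\mathbb{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[KPZ-type equations with large data]{KPZ-type equations with the Riesz gradient:\\ the sharp range of solvability for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RN$, $N\ge2$, be a bounded $C^2$ domain, $s\in(0,1)$, $0<t<\min\{1,2s\}$ and $q>1$. We study
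\[
(-\Delta)^su=\mu(x)|\nabla^tu|^q+\lambda f(x)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\RN\setminus\Omega,
\]
where $\nabla^t$ is the Riesz gradient, $\mu$ is positive and H\"older continuous, and $f\gneqq0$ is bounded. Whether $\lambda$ has to be small, as it does in the local case, was left open by Abdellaoui, Fern\'andez, Leonori and Younes. We show that finite energy solutions exist for \emph{every} $\lambda>0$ if and only if $t>2s-1$ and $q\le(1+4s-t)/(1+t)$. For $t>2s-1$ and larger $q$, solutions still exist for every $\lambda$, but they blow up at the boundary when $\lambda$ is large. The proofs rest on a comparison principle for the Riesz potential of $u$, which also yields uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Omega\subset\RN$, $N\ge2$, be a bounded domain of class $C^2$ and let $s\in(0,1)$. This paper is concerned with the solvability, for large $\lambda>0$, of the Kardar--Parisi--Zhang type problem
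\begin{equation}\tag{KPZ}\label{KPZ}
\left\{\begin{aligned}
(-\Delta)^su&=\mu(x)|\mathbb D_tu|^q+\lambda f(x)&&\text{in }\Omega,\\
u&=0&&\text{in }\RN\setminus\Omega.
\end{aligned}\right.
\end{equation}
As in \cite{AFLY}, we write (KPZ$_1$) when $\mathbb D_t=(-\Delta)^{t/2}$, and (KPZ$_2$) when $\mathbb D_t$ is the Riesz $t$-gradient
\[
\nabla^tu(x)=c\int_{\RN}\frac{(x-y)(u(x)-u(y))}{|x-y|^{N+t+1}}\,dy=\nabla I_{1-t}u(x).
\]
Here $I_\alpha=(-\Delta)^{-\alpha/2}$ is the Riesz potential and $c=c(N,t)$; see \cite{SS}. Both operators are understood in the sense of distributions.

For the local equation $-\Delta u=|\nabla u|^q+\lambda f$ with $f\gneqq0$, there is no solution for large $\lambda$, whatever $q>1$ is \cite{AlP,HMV}. Fractional diffusion with a local gradient was studied in \cite{AP}. Nonlocal gradient terms were considered by Abdellaoui and Fern\'andez \cite{AF}, and then by Abdellaoui, Fern\'andez, Leonori and Younes \cite{AFLY}. These two papers prove existence for small $\lambda$. They also exclude finite energy solutions for large $\lambda$ when $\mathbb D_t$ is the Stein functional, and \cite[Theorem 4.1]{AFLY} does so for (KPZ$_1$) when $q>2(s+1)/(t+2)$. The same question for the Riesz gradient is left open in \cite[Remark 1.5]{AFLY}.

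We answer this question under the assumptions
\begin{equation}\tag{A1}\label{A1}
\left\{\begin{aligned}
&q>1,\qquad 0<t<\min\{1,2s\},\qquad f\in L^\infty(\Omega),\\
&\mu\in C^\theta(\overline\Omega)\text{ for some }\theta\in(0,1),\qquad \mu\ge\mu_0>0.
\end{aligned}\right.
\end{equation}
Set $\delta(x):=\dist(x,\partial\Omega)$ and $\Omega_\e:=\{x\in\Omega:\delta(x)<\e\}$. The notion of weak solution below is the one of \cite{AFLY}.

\begin{definition}
Let $u\in L^1(\RN)$ vanish outside $\Omega$. It is a \emph{very weak solution} to \eqref{KPZ} if $\delta^s|\mathbb D_tu|^q\in L^1(\Omega)$ and
\[
\int_\Omega u(-\Delta)^s\phi\,dx=\int_\Omega\big(\mu|\mathbb D_tu|^q+\lambda f\big)\phi\,dx
\]
for all $\phi\in C^s(\RN)$ vanishing outside $\Omega$ with $(-\Delta)^s\phi\in L^\infty(\Omega)$. It is a \emph{weak solution} if moreover $|\mathbb D_tu|^q\in L^1(\Omega)$. We call $u$ a \emph{regular solution} if $u\in C(\RN)$, $\mathbb D_tu$ is continuous in $\Omega$, and the equation holds in $\mathcal D'(\Omega)$.
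\end{definition}

The answer depends on the exponent
\[
q_\star:=\frac{1+4s-t}{1+t}.
\]

\begin{theorem}\label{main}
Assume \eqref{A1} and $f\gneqq0$.
\begin{itemize}
\item[(i)] {\rm(KPZ$_2$)} has a weak solution in $W^{s,2}_0(\Omega)$ for every $\lambda>0$ if and only if $t>2s-1$ and $q\le q_\star$.
\item[(ii)] {\rm(KPZ$_2$)} has a weak solution for every $\lambda>0$ if and only if either $t>2s-1$ and $q\le q_\star$, or $t>4s-1$.
\end{itemize}
In both cases, if the condition fails, there is no such solution for any sufficiently large $\lambda$.
\end{theorem}

\begin{remark}
In the model case $t=s$ we have $q_\star=(1+3s)/(1+s)\in(1,2)$. So the expected non-existence result is false for $q\le q_\star$, for every $s\in(0,1)$. For $q=2$ it is true in the energy space, while weak solutions exist for all $\lambda$ exactly when $s<1/3$.
\end{remark}

Theorem \ref{main} follows from three more precise results. Let $\mathfrak e$ be the equilibrium measure of $\overline\Omega$ for $I_{1-t}$, normalized so that $I_{1-t}\mathfrak e=1$ on $\overline\Omega$. In the unit ball, $\mathfrak e=c(1-|x|^2)^{-(1-t)/2}dx$. When $t>2s-1$, the function $k:=(-\Delta)^s\mathfrak e$ is bounded below in $\Omega$ by a positive constant; see \eqref{k}.

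\begin{theorem}\label{exist}
Assume \eqref{A1}, $t>2s-1$ and $q\le q_\star$. For every $\lambda>0$, {\rm(KPZ$_2$)} has exactly one regular solution $u_\lambda$. It is a weak solution and belongs to $W^{s,2}_0(\Omega)\cap C^s(\RN)$. If $f^+\not\equiv0$, then
\begin{equation}\label{asym}
u_\lambda/\lambda\rightharpoonup\|f^+/k\|_{L^\infty(\Omega)}\,\mathfrak e\quad\text{in the sense of measures, as }\lambda\to\infty.
\end{equation}
If $q<1+2s-t$, the existence, uniqueness and regularity statements hold for every $\mu\in L^\infty(\Omega)$.
\end{theorem}

\begin{theorem}\label{super}
Assume \eqref{A1}, $t>2s-1$ and $q>q_\star$. For every $\lambda>0$, {\rm(KPZ$_2$)} has a very weak solution $u$ with $\nabla^tu$ continuous in $\Omega$ and $\int_{\Omega_\e}|u|\,dx\le C\e^{(1+t)/2}$. If $t>4s-1$, it is a weak solution.
\end{theorem}

\begin{theorem}\label{nonexist}
Let $q>1$, $0<t<\min\{1,2s\}$, $\mu\in L^\infty(\Omega)$ with $\mu\ge\mu_0>0$, and $f\in L^1(\Omega)$ with $f\gneqq0$. There is $\lambda^{\star\star}>0$ such that, for $\lambda>\lambda^{\star\star}$:
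\begin{itemize}
\item[(a)] {\rm(KPZ$_1$)} has no very weak solution;
\item[(b)] if $t\le2s-1$, {\rm(KPZ$_2$)} has no very weak solution;
\item[(c)] if $t>2s-1$ and $q>q_\star$, {\rm(KPZ$_2$)} has no very weak solution such that
\begin{equation}\label{bc}
\int_{\Omega_\e}u\,dx=o\big(\e^{(1+t)/2}\big)\quad\text{as }\e\to0.
\end{equation}
\end{itemize}
\end{theorem}

Thus, for $f\gneqq0$ and large $\lambda$, the solutions of Theorem \ref{super} are unbounded near $\partial\Omega$, and the rate given there is optimal. Part (a) removes the restriction on $q$ in \cite[Theorem 4.1]{AFLY}. It also shows that the two nonlocal gradients, which have the same theory for small data in \cite{AFLY}, behave differently for large data.

Let us describe the proofs. Throughout the paper we put
\[
a:=\frac{1-t}2,\qquad\sigma:=s+a,\qquad\gamma:=\frac{q-2\sigma}{q-1}.
\]
Then $2s-1<t<2s$ means $1/2<\sigma<1$, and $q\le q_\star$ means $\gamma\le a$. If $u$ solves (KPZ$_2$), then $w:=I_{2a}u$ solves
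\begin{equation}\label{W}
(-\Delta)^\sigma w=\mu|\nabla w|^q+\lambda f\ \text{ in }\Omega,\qquad(-\Delta)^aw=0\ \text{ in }\RN\setminus\overline\Omega,\qquad w\to0\ \text{ at infinity}.
\end{equation}
For $\sigma<1$ both operators in this transmission problem satisfy the maximum principle. This gives uniqueness and the bound $|w|\le C\lambda$. The main difficulty is to control $w$ at $\partial\Omega$, where its values are not prescribed. The first equation in \eqref{W} scales like $|x|^\gamma$, while the second allows the boundary behaviour $\delta^a$. We show that $w$ is almost increasing in the inward directions, and deduce that its oscillation at the boundary is $o(r^\gamma)$ when $\gamma\le a$. At the endpoint $\gamma=a$ this requires an additional Dini estimate.

Several ingredients come from earlier work. The passage from $\nabla^t$ to $\nabla$ through $I_{1-t}$ is standard \cite{SS}, and non-constant functions with zero nonlocal gradient are studied in \cite{KS}. H\"older estimates of exponent $\gamma$ for coercive Hamiltonians are due to \cite{CLP,BKLT}, and our integral proof follows \cite{DP}. The use of convexity in Lemma \ref{oneside} is in the spirit of the weak Bernstein method, and Proposition \ref{interior} is a local variant, for merely bounded $f$, of the Lipschitz estimates in \cite{BLT,CLLT}. Loss of boundary conditions for nonlocal equations with a local gradient is studied in \cite{BCI,QR}. Section \ref{sec4} refines the test function argument of \cite[Theorem 4.1]{AFLY}.

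\subsection*{Organization of the paper}
Section \ref{sec2} collects the tools. Theorems \ref{exist} and \ref{super} are proved in Section \ref{sec3}, and Theorems \ref{nonexist} and \ref{main} in Section \ref{sec4}.

\section{Function spaces and tools}\label{sec2}

\noindent We denote by $W^{s,2}_0(\Omega)$ the space of functions in $W^{s,2}(\RN)$ that vanish outside $\Omega$. The part of the Gagliardo seminorm over $\Omega\times(\RN\setminus\Omega)$ shows that $u/\delta^s\in L^2(\Omega)$ for such functions. The seminorm of $C^0$ is the oscillation. If $u$ is a finite measure on $\overline\Omega$ and $w=I_{2a}u$, Fubini's theorem gives, in the sense of distributions,
\begin{equation}\label{ident}
(-\Delta)^aw=u,\qquad-\Delta w=(-\Delta)^{1-a}u,\qquad(-\Delta)^\sigma w=(-\Delta)^su\quad(\sigma\le1).
\end{equation}

For $b\in(0,1)$, let $\G_b$ be the Green operator of $(-\Delta)^b$ in $\Omega$. It is positive and symmetric. The Green function bounds of \cite{CS} give (see \cite[Theorem 3.4]{AGV})
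\begin{equation}\label{green}
\G_b[\delta^{-\kappa}]\asymp\delta^{\min\{b,2b-\kappa\}}\quad\text{in }\Omega,\qquad 0\le\kappa<1+b,\quad\kappa\ne b.
\end{equation}
The test functions in the definition of a very weak solution are the functions $\G_s[g]$ with $g\in L^\infty(\Omega)$ \cite{RS14}. So the identity in that definition says that $u=\G_s[\mu|\mathbb D_tu|^q+\lambda f]$.

We also use the interior estimate \cite{RS14,RS16}: for $0<\beta\le2b$, $\beta\ne1$,
\begin{equation}\label{schauder}
\|W\|_{C^\beta(B_{1/2})}\le C\Big(\|(-\Delta)^bW\|_{L^\infty(B_1)}+\|W\|_{L^\infty(B_1)}+\int_{\RN}\frac{|W|\,dy}{(1+|y|)^{N+2b}}\Big),
\end{equation}
together with its higher order versions for smooth right-hand sides.

\begin{lemma}\label{linear}
Let $1/2<\sigma<1$, $u=\G_s[h]$ and $w=I_{2a}u$.
\begin{itemize}
\item[(i)] If $2a<\beta<\min\{1,2a+s\}$ and $|h|\le\delta^{\beta-2\sigma}$, then $u\in C(\RN)$ and $|\nabla w|\le C\delta^{\beta-1}$ in $\Omega$. Moreover, $\nabla w$ is bounded in $C^{2\sigma-1}_{\rm loc}(\Omega)$ independently of $h$.
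\item[(ii)] If $|h|\le\delta^{-\kappa}$ with $0\le\kappa<s$, then $u\in C^s(\RN)\cap W^{s,2}_0(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $s<2\sigma-\beta<2s$, so \eqref{green} gives $|u|\le C\delta^{\beta-2a}$. Applying \eqref{schauder} on the balls $B_{\delta(x)/2}(x)$, we get $\|u\|_{C^{\beta-2a}(\RN)}\le C$. Hence $\|w\|_{C^\beta(\RN)}\le C$ by the mapping properties of Riesz potentials \cite[Chapter V]{St}. Now apply \eqref{schauder} with $b=\sigma$ to $w-w(x)$ on the same balls. In (ii), $|u|\le C\delta^s$ and the same argument gives $u\in C^s(\RN)$. Finally, $h$ lies in the dual of $W^{s,2}_0(\Omega)$, because $\delta^sh\in L^2(\Omega)$.
\end{proof}

Next we recall how a distributional inequality is evaluated at a maximum point.

\begin{lemma}\label{touch}
Let $b\in(0,1)$, and let $Z\in C(\RN)$ with $\int|Z|(1+|y|)^{-N-2b}dy<\infty$ attain its global maximum at $x$. If $(-\Delta)^bZ\le g$ in the sense of distributions near $x$, with $g$ continuous, then
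\[
c_{N,b}\int_{\RN}\frac{Z(x)-Z(y)}{|x-y|^{N+2b}}\,dy\le g(x),
\]
where $c_{N,b}$ is the normalizing constant of $(-\Delta)^b$.
\end{lemma}

\begin{proof}
Let $Z_n$ be mollifications of $Z$ and $\zeta(y)=|y-x|^2/(1+|y-x|^2)$. Since $Z_n\le Z(x)$, the function $Z_n-\e\zeta$ has a global maximum at some $x_n\to x$. The integral defining $(-\Delta)^b(Z_n-\e\zeta)(x_n)$ has a non-negative integrand and is at most $g(x)+o(1)+C\e$. Apply Fatou's lemma as $n\to\infty$, and then as $\e\to0$.
\end{proof}

Let $\tilde\delta\asymp\delta$ be a regularized distance, so that $|D^j\tilde\delta|\le C_j\delta^{1-j}$ in $\Omega$ \cite[Chapter VI]{St}.

\begin{lemma}\label{cutoff}
Let $0\le\kappa<b<1$, let $g\ge0$ be either $\tilde\delta^{-\kappa}$ or an element of $C_c^\infty(\Omega)$, and let $z=\G_b[g]$. For small $\e$ there is $z_\e\in C_c^\infty(\Omega)$ such that $0\le z_\e\le z$, $z_\e=z$ outside $\Omega_{\e/2}$, $|\nabla z_\e|\le C\delta^{b-1}$, and
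\[
|(-\Delta)^bz_\e|\le C\e^{-b}\ \text{ in }\Omega_\e,\qquad0\le(-\Delta)^bz_\e-g\le C\e^{1+b}\delta^{-1-2b}\ \text{ in }\Omega\setminus\Omega_\e.
\]
\end{lemma}

\begin{proof}
By \eqref{green} and interior estimates, $|D^jz|\le C\delta^{b-j}$ for $j\le2$. Take $z_\e=\zeta(\tilde\delta/\e)z$ with a suitable cut-off function $\zeta$. For $x\in\Omega_\e$, use $|D^2z_\e|\le C\e^{b-2}$ and $z_\e(y)\le C(\e+|x-y|)^b$. For $x\in\Omega\setminus\Omega_\e$, use
\[
(-\Delta)^bz_\e(x)-g(x)=c_{N,b}\int_{\Omega_{\e/2}}\frac{z(y)-z_\e(y)}{|x-y|^{N+2b}}\,dy.\qedhere
\]
\end{proof}

\begin{lemma}\label{morrey}
Let $1/2<\sigma<1$, $0\le\alpha<1$, and let $U$ be a ball or $U=\Omega$. Suppose that $w\in C^1(U)$, $\|w\|_{C^\alpha(\RN)}\le L$ and $(-\Delta)^\sigma w\ge\mu_0|\nabla w|^q-M$ in $U$. Then
\begin{equation}\label{cacc}
\int_{B_r(x)}|\nabla w|^q\,dy\le C(1+L)r^{N+\alpha-2\sigma}\quad\text{whenever }B_{2r}(x)\subset U.
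\end{equation}
If $\alpha^\sharp:=1-(2\sigma-\alpha)/q>0$, then $[w]_{C^{\alpha^\sharp}(\overline U)}\le C(1+L)^{1/q}$. The constant $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
Test the inequality for $w-w(x)$ with a standard cut-off function between $B_r(x)$ and $B_{2r}(x)$. This gives \eqref{cacc}. Morrey's lemma then gives the H\"older bound on the balls well inside $U$, and summing along dyadic chains of such balls extends it to $\overline U$.
\end{proof}

The map $\alpha\mapsto\alpha^\sharp$ is an increasing contraction with fixed point $\gamma$. In particular, $\alpha^\sharp\ge\alpha$ when $\alpha\le\gamma$.

We end this section with some notation at the boundary. Fix $R\in(0,1)$ such that $\Omega$ satisfies the interior and exterior ball conditions with radius $2R$. Given a boundary point, we choose coordinates in which it is the origin and the inner normal is $\nu=(0,\dots,0,1)$. We set
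\[
B:=B_R(-R\nu),\qquad\psi(z):=|z|^2+2Rz_N,\qquad y_r:=-r\nu\quad(0<r\le R/2),\qquad\bar w:=w-w(0).
\]
Thus $B=\{\psi<0\}$. If $w$ is bounded and $(-\Delta)^aw=0$ outside $\overline\Omega$, the Poisson formula for the ball \cite{La} reads
\begin{equation}\label{poisson}
\bar w(y_r)=c_r\,r^a\int_{B^c}\frac{\bar w(z)}{\psi(z)^a|z-y_r|^N}\,dz,\qquad c_r=c(N,a)(2R-r)^a\asymp1.
\end{equation}
For $z\in B^c$ we have $z_N\ge-|z|^2/(2R)$, and so
\begin{equation}\label{dist}
|z-y_r|^2\ge\tfrac12|z|^2+r^2.
\end{equation}
Since $\partial_N\psi\ge R$ in $B_{R/2}$, for $\ell\le R/2$ and $\tau>0$ we have
\begin{equation}\label{layer}
\int_{B_\ell\cap\{0<\psi<\tau\}}\psi^{-a}dz\le C\ell^{N-1}\tau^{1-a},\qquad\text{and in particular}\qquad\int_{B_\ell\setminus B}\psi^{-a}dz\le C\ell^{N-a}.
\end{equation}
Note also that $\psi^{-a}|z|^{-N}$ is integrable on $B^c$ away from the origin.

\begin{lemma}\label{ext}
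Let $w\in L^\infty(\RN)$ satisfy $(-\Delta)^aw=0$ outside $\overline\Omega$, and let $w|_\Omega\in C^\alpha(\overline\Omega)$ with $\alpha\in(0,1)\setminus\{a\}$. Then
\[
\|w\|_{C^{\min\{\alpha,a\}}(\RN)}\le C\big(\|w\|_{L^\infty(\RN)}+[w]_{C^\alpha(\overline\Omega)}\big).
\]
\end{lemma}

\begin{proof}
Normalize the bracket to be $1$ and put $\alpha_*=\min\{\alpha,a\}$. By \eqref{dist}, \eqref{layer} and a dyadic decomposition, the contribution of $\Omega$ to \eqref{poisson} is $O(r^{\alpha_*})$. On $B^c\setminus\Omega$ the interior ball condition gives $\psi\le2|z|^2$ near the origin. By \eqref{layer} and since $2a<1$, the function $\psi^{-a}|z|^{-N}$ is integrable on this set, which therefore contributes $O(r^a)$. Hence $|w(y)-w(x_0)|\le C|y-x_0|^{\alpha_*}$ for all $y\in\RN$ and $x_0\in\partial\Omega$. Interior estimates give $|\nabla w|\le C\delta^{\alpha_*-1}$ outside $\overline\Omega$, and the lemma follows.
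\end{proof}

\section{Existence results}\label{sec3}

\noindent In this section $\mathbb D_t=\nabla^t$ and $1/2<\sigma<1$. Except in the proof of \eqref{asym}, we absorb $\lambda$ into $f$ and take $\lambda=1$.

\subsection{The comparison principle}
The equilibrium potential $V:=I_{2a}\mathfrak e$ is continuous, satisfies $0<V\le1$, equals $1$ on $\overline\Omega$ and vanishes at infinity \cite{La}. By \eqref{ident},
\begin{equation}\label{k}
k(x)=(-\Delta)^\sigma V(x)=c_{N,\sigma}\int_{\RN\setminus\Omega}\frac{1-V(y)}{|x-y|^{N+2\sigma}}\,dy\ge c>0,\qquad x\in\Omega.
\end{equation}

\begin{proposition}\label{comp}
Let $q>1$ and $\mu\in L^\infty(\Omega)$. If $u_1,u_2$ are regular solutions to {\rm(KPZ$_2$)} with bounded data $f_1\le f_2$, then $I_{2a}u_1\le I_{2a}u_2$ in $\RN$. In particular, regular solutions are unique. Moreover, a regular solution $u$ with datum $f\in L^\infty(\Omega)$ satisfies
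\begin{equation}\label{Linf}
-\|f^-/k\|_{L^\infty(\Omega)}V\le I_{2a}u\le\|f^+/k\|_{L^\infty(\Omega)}V.
\end{equation}
\end{proposition}

\begin{proof}
Let $w_i=I_{2a}u_i$ and $Z=w_1-w_2$. Then $Z$ is continuous, is $C^1$ in $\Omega$ and vanishes at infinity. By \eqref{ident},
\[
(-\Delta)^aZ=u_1-u_2\ \text{ in }\RN,\qquad(-\Delta)^\sigma Z\le\|\mu\|_\infty\big||\nabla w_1|^q-|\nabla w_2|^q\big|\ \text{ in }\Omega.
\]
Both right-hand sides are continuous. The first vanishes outside $\Omega$, and the second vanishes at critical points of $Z$. If $Z$ had a positive maximum at $x$, the integral in Lemma \ref{touch} would be positive. This contradicts that lemma, applied with $b=a$ if $x\notin\Omega$ and with $b=\sigma$ if $x\in\Omega$.

For \eqref{Linf}, apply the same argument to $Z=\pm I_{2a}u-\|f^\pm/k\|_\infty V$. Since $\mathfrak e\ge0$ and $\nabla V=0$ in $\Omega$, we have $(-\Delta)^aZ\le\pm u$ in $\RN$ and $(-\Delta)^\sigma Z\le\|\mu\|_\infty|\nabla Z|^q$ in $\Omega$.
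\end{proof}

\subsection{A one-sided estimate and the interior gradient bound}
The next lemma improves on the scaling exponent $\gamma$. Case (b) is the one used across the boundary.

\begin{lemma}\label{oneside}
Let $q\ge2\sigma$. There is $\e_0=\e_0(s,t,q,\theta)\in(0,\min\{a,1/8\})$ with the following property. Let $\max\{0,\gamma-\e_0\}\le\alpha\le\gamma$, let $U$ be open, and let $w\in C^1(U)$ solve $(-\Delta)^\sigma w=\mu|\nabla w|^q+f$ in $U$, where
\[
\|w\|_{C^\alpha(\RN)},\ \|f\|_{L^\infty(U)},\ \|\mu\|_{C^\theta(U)}\le M,\qquad\mu\ge1/M.
\]
Let $x,\xi\in\RN$ with $0<r:=|\xi|\le r_0(M)$, and assume one of the following:
\begin{itemize}
\item[(a)] $B_{2r^{3/4}}(x)\subset U$;
\item[(b)] $\gamma\le a$; the function $(-\Delta)^aw$ is continuous in $\RN$, is at least $-M$ and vanishes outside $U$; and $y+\xi\in U$ for all $y\in U\cap B_{r^{3/4}}(x)$.
\end{itemize}
Then $w(x)-w(x+\xi)\le C(M)\,r^{\gamma+\e_0}$.
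\end{lemma}

\begin{proof}
We may assume $\theta\le1/2$. Put
\[
\eta:=\min\{2a,\tfrac12,2\sigma-1\},\qquad\e_0:=\min\Big\{\frac{\theta\eta(1-\gamma)}{16},\frac\theta{4(q-1)}\Big\},\qquad K:=r^{-\theta/2},\qquad e:=\xi/r.
\]
Note that $Kr\le r^{3/4}$. The function $W(y):=r^{-\alpha}(w(x+ry)-w(x))$ satisfies $[W]_{C^\alpha(\RN)}\le M$. With $U':=(U-x)/r$ and $\tilde\mu(y):=\mu(x+ry)$,
\[
(-\Delta)^\sigma W=A\tilde\mu|\nabla W|^q+O(r^{2\sigma-\alpha})\ \text{ in }U',\qquad A:=r^{(\alpha-\gamma)(q-1)}\le K^{1/2}.
\]
Define
\[
Z:=W-(1-K^{-1})W(\cdot+e),\qquad\chi(y):=C_1\big((1+|y/K|^2)^{\max\{\alpha,a\}/2}-1\big).
\]
Since $|Z(y)|\le M+MK^{-1}(1+|y|)^\alpha$, we can fix $C_1=C_1(M)$ so that $Z-\chi<Z(0)$ outside $B_K$. Then $Z-\chi$ attains its global maximum $m\ge Z(0)$ at some $\bar y\in B_K$. We claim that, for $b=\sigma$ or for $b=a$,
\begin{equation}\label{J}
J:=\int_{\RN}\frac{m-Z(y)+\chi(y)}{|\bar y-y|^{N+2b}}\,dy\le CK^{-\eta}.
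\end{equation}

Suppose first that $\bar y\in U'$. Then $\bar y+e\in U'$ as well. By convexity, if $p=(1-K^{-1})p'+p''$, then
\[
|p|^q\le(1-K^{-1})\big(1-\tfrac1{2K}\big)^{q-1}|p'|^q+(2K)^{q-1}|p''|^q.
\]
Also $|\tilde\mu(y)-\tilde\mu(y+e)|\le MK^{-2}$, so $(1-\frac1{2K})^{q-1}\tilde\mu(y)\le\tilde\mu(y+e)$ if $r_0$ is small. Hence, near $\bar y$,
\[
(-\Delta)^\sigma Z\le CAK^{q-1}|\nabla Z|^q+Cr^{2\sigma-\alpha}.
\]
At $\bar y$ we have $|\nabla Z|=|\nabla\chi|\le C/K$. Lemma \ref{touch} with $b=\sigma$ gives $J\le C(AK^{-1}+r^{2\sigma-1}+K^{-2\sigma})$.

If $\bar y\notin U'$, we are in case (b). Then $(-\Delta)^aZ$ is continuous, and its value at $\bar y$ is at most $Mr^{2a-\alpha}\le Mr^a$. Moreover, $\chi$ grows like $|y|^a$. Lemma \ref{touch} with $b=a$ gives $J\le C(r^a+K^{-2a})$. This proves \eqref{J}.

Now let $\rho:=K^{\eta/4}$ and $D:=B_\rho(\bar y)$. The sets $D\setminus(D+e)$ and $(D+e)\setminus D$ have the same measure, which is at most $C\rho^{N-1}$. So the mean of $W-W(\cdot+e)$ over $D$ is at most $C\rho^{\alpha-1}$. The same bound holds for the mean of $Z$, since $K^{-1}|W(\cdot+e)|\le CK^{\alpha-1}$ in $D$. The integrand in \eqref{J} is non-negative and $\chi\ge0$. Restricting the integral to $D$, we obtain
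\[
Z(0)\le m\le C\rho^{\alpha-1}+C\rho^2K^{-\eta}\le CK^{-\eta(1-\gamma)/4}\le Cr^{2\e_0}.
\]
Since $Z(0)=(1-K^{-1})r^{-\alpha}(w(x)-w(x+\xi))$, the proof is complete.
\end{proof}

\begin{proposition}\label{interior}
Let $q>1$, let $W\in C^1(B_1)$ solve $(-\Delta)^\sigma W=\mu|\nabla W|^q+f$ in $B_1$, and set
\[
\mathcal N:=\|W\|_{L^\infty(B_1)}+\int_{\RN}\frac{|W|\,dy}{(1+|y|)^{N+2\sigma}}+\|f\|_{L^\infty(B_1)}.
\]
Assume that $\mathcal N\le M$ and $|\mu|\le M$. If $q\ge2\sigma$, assume also that $\mu\ge1/M$ and $\|\mu\|_{C^\theta(B_1)}\le M$. Then $|\nabla W(0)|\le C(M)\,\mathcal N$.
\end{proposition}

\begin{proof}
We first show that, for some $\e_1>0$,
\begin{equation}\label{sub}
\osc_{B_\rho(x)}W\le C\rho^{\gamma+\e_1}\quad\text{whenever }B_\rho(x)\subset B_{1/2}.
\end{equation}
If $q<2\sigma$, take $\e_1=-\gamma$. Let $q\ge2\sigma$. Multiplying $W$ by a cut-off function only changes $f$, in a smaller ball, by a bounded function. We alternate this operation with Lemma \ref{morrey} a finite number of times, starting from $\alpha=0$. This gives a function that agrees with $W$ in $B_{3/4}$, solves an equation of the same type there, and is bounded in $C^\alpha(\RN)$ for some $\alpha$ as in Lemma \ref{oneside}. Case (a) of that lemma yields \eqref{sub}.

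Let $\ell(x):=(1/2-|x|)/2$ and $H:=\max_{\overline B_{1/2}}\ell^{2\sigma}|\nabla W|^q$. Rescaling \eqref{schauder}, we have for $x\in B_{1/2}$ and $\ell=\ell(x)$,
\begin{equation}\label{sc2}
\ell|\nabla W(x)|+\ell^{2\sigma}[\nabla W]_{C^{2\sigma-1}(B_{\ell/2}(x))}\le C(H+\mathcal N).
\end{equation}
So it suffices to prove that $H\le C\mathcal N$. Suppose that $H>\mathcal N$, let $x$ be a point where $H$ is attained, and put $p:=|\nabla W(x)|$. By \eqref{sc2},
\[
p\,(\ell/2)^{1-2\sigma}+[\nabla W]_{C^{2\sigma-1}(B_{\ell/2}(x))}\le C_0p^q.
\]
Define $\rho$ by $2C_0p^{q-1}\rho^{2\sigma-1}=1$, that is, $p=c\rho^{\gamma-1}$. Then $\rho\le\ell/2$ and $|\nabla W-\nabla W(x)|\le p/2$ in $B_\rho(x)$. Therefore $\osc_{B_\rho(x)}W\ge p\rho=c\rho^\gamma$. By \eqref{sub}, $\rho$ is bounded below. This gives $H\le C$, and also $2\mathcal N\ge\osc_{B_\rho(x)}W\ge c$. Hence $H\le C\mathcal N$.
\end{proof}

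\subsection{The boundary estimate}
This is where the exponent $q_\star$ enters.

\begin{proposition}\label{boundary}
Assume \eqref{A1} and $2\sigma\le q\le q_\star$. Let $u\ge-M$ be a regular solution to {\rm(KPZ$_2$)} with $\|f\|_\infty\le M$, and let $w=I_{2a}u$. There is a bounded function $\omega$, depending only on $M$, $\mu$, $\Omega$, $s$, $t$ and $q$, such that $\omega(r)\to0$ as $r\to0$ and
\[
\sup_{B_r(x_0)}|w-w(x_0)|\le\omega(r)\,r^\gamma\qquad\text{for all }x_0\in\partial\Omega,\ r>0.
\]
\end{proposition}

\begin{proof}
Here $0\le\gamma\le a$. By \eqref{Linf}, $|w|\le C$, so only small $r$ matter. Since $u$ is bounded, $w\in C^{2a}(\RN)$; we use this fact only qualitatively.

\medskip\noindent\textbf{Step 1:} \emph{$w$ is almost increasing in the inward directions.}
Let $\alpha:=\gamma$ if $\gamma<a$, and $\alpha:=a-\e_0$ if $\gamma=a$. Then $L:=\|w\|_{C^\alpha(\RN)}\le C$. This is clear if $\alpha=0$. Otherwise, $L$ is finite and Lemmas \ref{morrey} and \ref{ext} give $L\le C(1+L)^{1/q}$.

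Fix $\alpha'\in(\gamma,\gamma+\e_0]$, with $\alpha'<a$ if $\gamma<a$, and use the coordinates of Section \ref{sec2} at $x_0$. For small $r$,
\begin{equation}\label{mono}
\bar w(x)-\bar w(y)\le Cr^{\alpha'}\qquad\text{if }x,y\in B_r\ \text{ and }\ y_N-x_N\ge r^{3/2}.
\end{equation}
Indeed, in $B_{4r^{3/4}}$ the domain is the epigraph of a function with slope at most $Cr^{3/4}$, while $\xi=y-x$ satisfies $\xi_N\ge\frac12r^{1/2}|\xi|$. So Lemma \ref{oneside}(b) applies with $U=\Omega$.

\medskip\noindent\textbf{Step 2:} \emph{integral bounds and the case $\gamma<a$.}
By \eqref{mono} with $x=0$, we have $\bar w(z)\ge-C|z|^{\alpha'}$ for small $z$ with $z_N\ge(2|z|)^{3/2}$. At the other points of $B_\ell\setminus B$ we have $\psi\le C\ell^{3/2}$ and $|\bar w|\le C\ell^\alpha$. Since $\alpha'\le\alpha+2\e_0<\alpha+(1-a)/2$, \eqref{layer} gives
\begin{equation}\label{neg}
\int_{B_\ell\setminus B}\bar w^-\psi^{-a}\,dz\le C\ell^{N-a+\alpha'},\qquad\ell\le R/2.
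\end{equation}
On the other hand, $\bar w(y_r)\le Cr^{\alpha'}$ by \eqref{mono}. We write $|\bar w|=\bar w+2\bar w^-$, use \eqref{poisson} for the first term, and sum \eqref{neg} dyadically for the second. This gives
\begin{equation}\label{dini}
\int_{B^c}\frac{|\bar w(z)|}{\psi(z)^a(|z|+r)^N}\,dz\le Cr^{\min\{\alpha',a\}-a}.
\end{equation}
Consider the measure $d\m:=\mathbf 1_{B^c}|\bar w|\psi^{-a}|z|^{-N}dz$. We apply \eqref{mono} with $x=z\in B_r$ and average over $y\in B_r(3r\nu)$, where $\psi\asymp r$. We also apply it with $x=y_{2r}$ and $y=z$. We obtain
\begin{equation}\label{two}
\bar w(y_{2r})-Cr^{\alpha'}\le\bar w(z)\le Cr^a\,\m(B_{4r}\setminus B_{2r})+Cr^{\alpha'},\qquad z\in B_r.
\end{equation}
By \eqref{poisson}, \eqref{dini} and \eqref{two}, $\sup_{B_r}|\bar w|\le Cr^{\min\{\alpha',a\}}$. If $\gamma<a$, this proves the proposition.

\medskip\noindent\textbf{Step 3:} \emph{the case $\gamma=a$.}
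Now $\alpha'>a$, so Step 2 gives
\[
\m(\RN)\le C\qquad\text{and}\qquad|\bar w(z)|\le C|z|^a\quad\text{in }\RN.
\]
Divide \eqref{poisson} by $r^a$ and let $r\to0$. Since $w\in C^{2a}(\RN)$, we find $\int_{B^c}\bar w\,\psi^{-a}|z|^{-N}dz=0$. Consequently,
\[
-\bar w(y_r)=c_r\,r^a\int_{B^c}\frac{\bar w(z)\,\Theta_r(z)}{\psi(z)^a|z|^N}\,dz,\qquad\Theta_r(z):=1-\frac{|z|^N}{|z-y_r|^N}.
\]
By \eqref{dist}, on $B^c$ we have $0<c\le\Theta_r\le1$ for $|z|\le r$, and $|\Theta_r|\le Cr/|z|$ for $|z|\ge r$. Using \eqref{neg}, we get for every $K\ge1$,
\begin{align}
r^{-a}|\bar w(y_r)|&\le C\big(\m(B_{Kr})+K^{-1}\big),\label{up}\\
-r^{-a}\bar w(y_r)&\ge c\,\m(B_r)-C\big(\m(B_{Kr}\setminus B_r)+K^{-1}+r^{\alpha'-a}\big).\label{low}
\end{align}
In view of \eqref{two} and \eqref{up}, it remains to show that $\m(B_r)\to0$ as $r\to0$, uniformly with respect to the solution and to $x_0$.

Suppose not. Then there are $\tau>0$, solutions, boundary points and radii $r_n$ with $n^nr_n\to0$ and $\m_n(B_{r_n})\ge\tau$. One of the $n$ annuli $B_{n^{j+1}r_n}\setminus B_{n^jr_n}$, $0\le j<n$, has measure at most $C/n$. Replacing $r_n$ by its inner radius, we have
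\[
r_n\to0,\qquad\m_n(B_{r_n})\ge\tau,\qquad\m_n(B_{nr_n}\setminus B_{r_n})\to0.
\]
Let $W_n(y):=r_n^{-a}\bar w_n(r_ny)$, so that $|W_n(y)|\le C|y|^a$. By \eqref{two}, $W_n\le o(1)$ on every bounded set. By \eqref{mono}, $W_n(\nu)\ge-o(1)$. By \eqref{low} and \eqref{mono}, $W_n\le-c\tau$ in $B_{1/2}(-2\nu)$ for large $n$.

Fix $\e>0$ and let $\chi(y):=\e\big((1+|y-\nu|^2)^{1/2}-1\big)$. The function $W_n-\chi$ attains its global maximum, which is at least $-o(1)$, at points converging to $\nu$. Since $\gamma=a$, we have $(-\Delta)^\sigma W_n\le C|\nabla W_n|^q+o(1)$ near $\nu$. We apply Lemma \ref{touch} and keep only the integral over $B_{1/2}(-2\nu)$. This gives
\[
c\tau\le C(\e^q+\e)+o(1),
\]
with $c$ and $C$ independent of $\e$. For small $\e$ this is a contradiction.
\end{proof}

\subsection{Proofs of the existence theorems}

\begin{proof}[Proof of Theorem \ref{exist}]
Uniqueness is contained in Proposition \ref{comp}.

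\medskip\noindent\textbf{Step 1:} \emph{the fixed point problem.}
The identity $s(1+t)-(1+4s-t)(t-s)=(2s-t)(1+2s-t)$ shows that $q(t-s)^+<s$. So we can choose $\beta\in(2a,\min\{1,2a+s\})$ with $q(1-\beta)<s$. Put $\kappa:=2\sigma-\beta>s$. Let $X$ be the Banach space of continuous vector fields on $\Omega$ with finite norm $\|p\|:=\sup_\Omega\delta^{\kappa/q}|p|$, and define
\[
T_\tau(p):=\nabla I_{2a}\G_s\big[\mu|p|^q+\tau f\big],\qquad\tau\in[0,1].
\]
Since $1-\beta<\kappa/q$, Lemma \ref{linear} and the Arzel\`a--Ascoli theorem show that $T:[0,1]\times X\to X$ is continuous and compact.

If $p=T_\tau(p)$, then $u=\G_s[\mu|p|^q+\tau f]$ is a regular solution with datum $\tau f$. Moreover, $w=I_{2a}u$ satisfies $\nabla w=p$ and
\begin{equation}\label{lin}
|\nabla w|\le C(1+\|p\|^q)\,\delta^{\beta-1}.
\end{equation}
By \eqref{Linf}, $|w|\le C$. If $\mu\ge0$, then also $u\ge-C$.

\medskip\noindent\textbf{Step 2:} \emph{the a priori bound.}
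Let $x\in\Omega$, let $x^*$ be a nearest boundary point, and put $r=\delta(x)/2$. The function $W(y):=r^{-\gamma}(w(x+ry)-w(x^*))$ solves
\[
(-\Delta)^\sigma W=\mu(x+ry)|\nabla W|^q+r^{2\sigma-\gamma}\tau f(x+ry)\quad\text{in }B_1.
\]
If $q<2\sigma=1+2s-t$, then $\gamma<0$ and $|W|\le Cr^{|\gamma|}$. Otherwise, Proposition \ref{boundary} gives $|W(y)|\le\omega(r(3+|y|))(3+|y|)^\gamma$. In both cases the quantity $\mathcal N$ of Proposition \ref{interior} is bounded, and it tends to zero with $r$, uniformly over all fixed points.

Hence, for each $\e>0$, there is $r_\e>0$ such that $|\nabla w|\le\e\delta^{\gamma-1}$ in $\Omega_{r_\e}$ and $|\nabla w|\le C_\e$ in the rest of $\Omega$. Since $(1-\gamma)(q-1)=2\sigma-1$, \eqref{lin} gives
\[
\delta^\kappa|\nabla w|^q\le\e^{q-1}\delta^{1-\beta}|\nabla w|\le C\e^{q-1}(1+\|p\|^q)\quad\text{in }\Omega_{r_\e}.
\]
Choosing $\e$ small, we conclude that $\|p\|\le C$.

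By \eqref{Linf}, the only fixed point of $T_0$ is $0$. Its index is $1$, because $\|T_0(p)\|\le C\|p\|^q$. By the homotopy invariance of the Leray--Schauder degree, $T_1$ has a fixed point. By \eqref{lin}, the corresponding solution satisfies $|\nabla^tu|^q\le C\delta^{-q(1-\beta)}$, where $q(1-\beta)<s$. So it is a weak solution, and Lemma \ref{linear}(ii) gives the stated regularity.

\medskip\noindent\textbf{Step 3:} \emph{proof of \eqref{asym}.}
Let $c_f:=\|f^+/k\|_\infty$ and $v_\lambda:=I_{2a}u_\lambda/\lambda$. By \eqref{Linf}, $v_\lambda$ is bounded and $v_\lambda\le c_fV$. Since $u_\lambda/\lambda\ge-C$ and the Riesz kernel is bounded below on $\Omega\times\Omega$, the family $u_\lambda/\lambda$ is bounded in $L^1(\Omega)$. Along a subsequence it converges to a measure on $\overline\Omega$, whose Riesz potential $v$ is the weak-$*$ limit of $v_\lambda$.

Testing the equation
\[
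(-\Delta)^\sigma v_\lambda=\lambda^{q-1}\mu|\nabla v_\lambda|^q+f
\]
with cut-off functions, we see that $\nabla v_\lambda\to0$ in $L^q_{\rm loc}(\Omega)$ and that $(-\Delta)^\sigma v\ge f$ in $\Omega$. So $v$ is equal to a constant $c\le c_f$ in $\Omega$. By Lemma \ref{ext}, $v$ is continuous, and the maximum principle outside $\overline\Omega$ gives $v=cV$. Then $ck\ge f$, so $c=c_f$. Hence every limit point of $u_\lambda/\lambda$ equals $c_f\mathfrak e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Now $\gamma>a$. We weaken the nonlinearity near the boundary by setting $\mu_n:=\mu\min\{1,n\delta\}^q$, $n\ge1$.

\medskip\noindent\textbf{Step 1:} \emph{approximate solutions.}
Let $u$ be a regular solution with coefficient $\mu_n$ and datum $\tau f$, $\tau\in[0,1]$, and let $w=I_{2a}u$. By \eqref{Linf}, $|w|\le C$ independently of $n$. For $x\in\Omega$ put $r=\delta(x)/2$ and
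\[
W(y):=\Lambda\,w(x+ry),\qquad\Lambda^{q-1}:=\mu_n(x)\,r^{2\sigma-q}\le Cn^q.
\]
Then $W$ solves the equation of Proposition \ref{interior} with coefficient $\mu_n(x+ry)/\mu_n(x)$. This coefficient is bounded below and bounded in $C^\theta(B_1)$, uniformly in $x$ and $n$, and $\mathcal N\le C\Lambda$. Therefore $|\nabla w(x)|\le C_n/\delta(x)$. On compact subsets of $\Omega$, $\Lambda$ is bounded independently of $n$, and so is $\nabla w$.

We repeat the degree argument of the previous proof, now with the norm $\sup_\Omega\delta|p|$. For $p$ of finite norm the function $\mu_n|p|^q$ is bounded, so Lemma \ref{linear} again gives compactness. We obtain regular solutions $u_n\ge-C$ with coefficient $\mu_n$ and datum $f$.

\medskip\noindent\textbf{Step 2:} \emph{the limit.}
As above, $u_n$ is bounded in $L^1(\Omega)$. Along a subsequence, $u_n$ converges to a measure $u\ge-C$ on $\overline\Omega$. Also, $I_{2a}u_n\to w=I_{2a}u$ weakly-$*$ in $L^\infty(\RN)$ and, by \eqref{schauder}, in $C^1_{\rm loc}(\Omega)$. Thus
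\[
(-\Delta)^su=(-\Delta)^\sigma w=h:=\mu|\nabla w|^q+f\quad\text{in }\mathcal D'(\Omega).
\]
Since $\gamma>a$, finitely many alternate applications of Lemmas \ref{morrey} and \ref{ext} give $w\in C^a(\RN)$.

Testing $(-\Delta)^aw=u$ with cut-off functions and using $u\ge-C$, we get $|u|(B_r(x))\le Cr^{N-a}$ for all $x$ and $r\le1$. So $u$ does not charge $\partial\Omega$. In $\Omega$ it is a continuous function, because $w\in C^1(\Omega)$ and $2a<1$. By a covering argument and \eqref{cacc},
\begin{equation}\label{rates}
\int_{\Omega_\e}|u|\,dx\le C\e^{1-a},\qquad\int_{\Omega_{2\e}\setminus\Omega_\e}|h|\,dx\le C\e^{1-a-2s}.
\end{equation}
Hence $\delta^sh\in L^1(\Omega)$, since $a+s<1$. Moreover, $h\in L^1(\Omega)$ if $a+2s<1$, that is, if $t>4s-1$.

Finally, let $0\le g\in C_c^\infty(\Omega)$ and test the equation with the function $z_\e$ of Lemma \ref{cutoff} for $b=s$. By \eqref{rates},
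\[
\int_\Omega|u|\,\big|(-\Delta)^sz_\e-g\big|\,dx\le C\e^{1-a-s}\to0.
\]
Therefore $\int_\Omega ug=\int_\Omega h\,\G_s[g]$. This means that $u=\G_s[h]$, so $u$ is a very weak solution.
\end{proof}

\section{Non-existence results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{nonexist}]
Let $u$ be a very weak solution and $h:=\mu|\mathbb D_tu|^q+\lambda f$. Then $u=\G_s[h]\ge0$, and $\int_\Omega ug=\int_\Omega h\,\G_s[g]$ for every measurable $g\ge0$. All constants below are independent of $u$ and $\lambda$.

Put $b:=t/2$ for (KPZ$_1$) and $b:=1-a=(1+t)/2$ for (KPZ$_2$). Take $g=\tilde\delta^{-\kappa}$ with $0\le\kappa<b$, and let $z_\e$ be given by Lemma \ref{cutoff}. Since $u\ge0$,
\begin{equation}\label{test}
\int_{\Omega\setminus\Omega_\e}ug\,dx\le\int_\Omega u(-\Delta)^bz_\e\,dx+C\e^{-b}\int_{\Omega_\e}u\,dx.
\end{equation}
The first term on the right equals $\int_\Omega z_\e(-\Delta)^{t/2}u$ for (KPZ$_1$). By \eqref{ident}, it equals $\int_\Omega\nabla^tu\cdot\nabla z_\e$ for (KPZ$_2$).

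\medskip\noindent\textbf{Case 1:} $b<s$. This covers (a), and (b) when $t<2s-1$.
Take $g=1$ and fix $\kappa'\in(b,s)$. By \eqref{green},
\[
\int_{\Omega_\e}u\,dx\le\e^{\kappa'}\int_\Omega u\,\delta^{-\kappa'}dx\le C\e^{\kappa'}\int_\Omega h\,\delta^s\,dx\le C\e^{\kappa'}\int_\Omega u\,dx.
\]
So, for a fixed small $\e$, the integrals over $\Omega_\e$ can be absorbed in \eqref{test}. With $S:=\operatorname{supp}z_\e\Subset\Omega$, we get
\[
\mu_0\int_\Omega|\mathbb D_tu|^q\delta^s\,dx+\lambda\int_\Omega f\delta^s\,dx\le C\int_\Omega u\,dx\le C\int_S|\mathbb D_tu|\,dx.
\]
Since $\delta$ is bounded below on $S$, Young's inequality gives $\lambda\int_\Omega f\delta^s\le C$.

\medskip\noindent\textbf{Case 2:} (KPZ$_2$) with $t=2s-1$.
Here $\sigma=1$, so $w=I_{2a}u$ solves the local equation $-\Delta w=\mu|\nabla w|^q+\lambda f$ in $\Omega$. Choose $0\le\varphi\in C_c^\infty(\Omega)$ with $\int_\Omega f\varphi>0$, and an integer $j\ge q'=q/(q-1)$. Testing with $\varphi^j$ and using Young's inequality, we get
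\[
\lambda\int_\Omega f\varphi^j\,dx\le C\int_\Omega\varphi^{j-q'}|\nabla\varphi|^{q'}dx.
\]

\medskip\noindent\textbf{Case 3:} (KPZ$_2$) with $t>2s-1$, $q>q_\star$ and \eqref{bc}.
Now $b>s$ and $q_\star=(1+2s-b)/b$. So we can fix $\kappa\in(s,b)$ with $bq>1+2s-\kappa$. By \eqref{green}, $\phi:=\G_s[g]\asymp\delta^{2s-\kappa}$. By \eqref{bc}, $\int_\Omega ug$ is finite and the last term in \eqref{test} tends to zero. Letting $\e\to0$, we obtain
\begin{align*}
\mu_0\int_\Omega|\nabla^tu|^q\phi\,dx+\lambda\int_\Omega f\phi\,dx&\le\int_\Omega ug\,dx\le C\int_\Omega|\nabla^tu|\,\delta^{b-1}dx\\
&\le\mu_0\int_\Omega|\nabla^tu|^q\phi\,dx+C\int_\Omega\delta^{-\frac{q(1-b)+2s-\kappa}{q-1}}dx.
\end{align*}
The first inequality shows that $\int_\Omega|\nabla^tu|^q\phi$ is finite. The last integral is finite by the choice of $\kappa$. Hence $\lambda\int_\Omega f\phi\le C$.

\medskip
In each case $\lambda$ is bounded above, which proves the theorem.
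\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The stated conditions are sufficient by Theorems \ref{exist} and \ref{super}; note that $t>4s-1$ implies $t>2s-1$. For necessity, by Theorem \ref{nonexist}(b) and (c), it is enough to check \eqref{bc}.

If $u\in W^{s,2}_0(\Omega)$, then
\[
\int_{\Omega_\e}u\,dx\le C\e^{s+1/2}\|u/\delta^s\|_{L^2(\Omega)},
\]
and $s+1/2>(1+t)/2$. This proves (i).

If $u$ is a weak solution, then $h=\mu|\nabla^tu|^q+\lambda f\in L^1(\Omega)$, and \eqref{green} gives
\[
\int_\Omega u\,\delta^{-2s}dx=\int_\Omega h\,\G_s[\delta^{-2s}]\,dx\le C\int_\Omega h\,dx<\infty.
\]
Hence $\int_{\Omega_\e}u=o(\e^{2s})$. When $t\le4s-1$ we have $2s\ge(1+t)/2$, so \eqref{bc} holds. This proves (ii).
\end{proof}

\end{document}
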